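\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=0.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\DeclareMathOperator{\ch}{ch}
\newcommand{\chsf}{\ch_f^s}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{\large\bfseries For large multiplicities, the $(am,bm)$-conjecture
fails by a factor of two and no more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(am,bm)$-conjecture, which goes back to Erd\H{o}s, Rubin and Taylor,
predicts that every $k$-choosable graph is $(kb,b)$-choosable.
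Dvo\v{r}\'ak, Hu and Sereni found a counterexample, and Gu and Xu and,
independently, Hu and Li showed that the number of additional colors
needed per unit of multiplicity is unbounded. These lower bounds on the
list size all have the form $(1+o(1))kb$, whereas the general upper bound
of Gu and Xu is $2^{(1+o(1))k}b$.

We determine the correct list size asymptotically for all large
multiplicities. First, for every $\eps>0$ and all sufficiently large $k$
and $b$, we construct a graph with choice number $k$ whose $b$-fold choice
number exceeds $(2-\eps)kb$. Next, we prove that every $k$-choosable graph
$G$ has $b$-fold choice number at most $(1+\eps)(k+\chi(G)-1)b$ once
$b\ge k^{2+o(1)}$, regardless of the order and maximum degree of $G$. Thus
the largest $b$-fold choice number of a $k$-choosable graph is
$(2+o(1))kb$ as $k\to\infty$, uniformly for $b\ge k^3$. Moreover, every
$k$-choosable graph is $(2kb,b)$-choosable when $b$ exceeds a polynomial in
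$k$, and the constant $2$ is best possible.
\end{abstract}

\section{Introduction}

Let $L$ be a \emph{list assignment} of a graph $G$, that is, a choice of a
finite set $L(v)$ of colors for every vertex $v$. A \emph{$b$-fold
$L$-coloring} selects $b$ colors from each list so that adjacent vertices
receive disjoint sets. We call $G$ \emph{$(a,b)$-choosable} if such a
coloring exists whenever all lists have size $a$. The least such $a$ is the
\emph{$b$-fold choice number} $\ch_b(G)$. The \emph{choice number} is
$\ch(G)=\ch_1(G)$, and $G$ is \emph{$k$-choosable} if $\ch(G)\le k$.

The \emph{$(am,bm)$-conjecture}, raised as a question by Erd\H{o}s, Rubin
and Taylor~\cite{ERT}, states that an $(a,b)$-choosable graph is
$(am,bm)$-choosable for every positive integer $m$. Its main case is the
inequality $\ch_b(G)\le b\ch(G)$. This holds when $\ch(G)=2$, by a theorem
of Tuza and Voigt~\cite{TV}. Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} showed
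that it fails with $b=2$ for every choice number at least four.

The size of the failure is measured by the \emph{strong fractional choice
number} of Zhu~\cite{Zhu}, which by a result of Xu and Zhu~\cite{XZ} equals
\[
\chsf(G)=\sup_{b\ge1}\frac{\ch_b(G)-1}{b}.
\]
Gu and Xu~\cite{GX} and Hu and Li~\cite{HL} proved that
$\chsf(G)-\ch(G)$ is unbounded, and the following question was then posed.

\begin{question}[Hu and Li~\cite{HL}]\label{que:growth}
How fast does $\sup\{\chsf(G):\ch(G)\le k\}-k$ grow with $k$?
\end{question}

To consider each multiplicity separately, let
\[
M(k,b)=\max\{\ch_b(G):\ch(G)=k\}.
\]
Gu and Xu~\cite{GX} proved that $M(k,2)\ge2k+\Omega(\sqrt k)$, that
$\liminf_{b\to\infty}M(k,b)/b\ge k+1/3$ for $k\ge4$, and that
$M(k,b)\le2^{(1+o(1))k}b$. Hu and Li~\cite{HL} obtained
$\limsup_{b\to\infty}M(k,b)/b\ge k+\Omega(\log k/\log\log k)$.

These bounds leave open whether the conjecture is asymptotically true,
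and also whether it is true up to any constant factor. It looks most
plausible when $b$ is large. Indeed, for each fixed graph $G$, the ratio
$\ch_b(G)/b$ tends to the fractional chromatic number, which is at most
$\ch(G)$; see Alon, Tuza and Voigt~\cite{ATV}. The rate of convergence
depends on the graph, however, which leads to the following question.

\begin{question}\label{que:constant}
Is there a constant $K$ such that $M(k,b)\le Kkb$ whenever $b$ is
sufficiently large in terms of $k$? If so, what is the least such $K$?
\end{question}

Our main result determines $M(k,b)$ asymptotically in this range.

\begin{theorem}\label{thm:main}
As $k$ tends to infinity, $M(k,b)=(2+o(1))kb$ uniformly for $b\ge k^3$.
\end{theorem}

Theorem~\ref{thm:main} follows from the next two theorems, since
$\chi(G)\le\ch(G)$. The lower bound requires no relation between $k$
and $b$.

\begin{theorem}\label{thm:lower}
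For every $\eps>0$, there is an integer $k_0$ such that, for all integers
$k,b\ge k_0$, some graph $G$ satisfies $\ch(G)=k$ and
$\ch_b(G)>(2-\eps)kb$.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. If $k\ge2$,
$0<\eps<1$ and $b\ge C\eps^{-25}k^2\log^{23}k$, then every $k$-choosable
graph $G$ satisfies
\[
\ch_b(G)\le(1+\eps)\bigl(k+\chi(G)-1\bigr)b.
\]
\end{theorem}

In particular, for $b\ge k^3$, the conjectured inequality holds up to a
factor $1+o(1)$ for graphs of chromatic number $o(k)$. Taking
$\eps=1/(2k)$ in Theorem~\ref{thm:upper}, and using
Theorem~\ref{thm:lower}, we answer Question~\ref{que:constant}.

\begin{corollary}
There is an absolute constant $C$ such that every $k$-choosable graph is
$(2kb,b)$-choosable for all $b\ge Ck^{28}$. No smaller constant can replace
$2$, even if $Ck^{28}$ is replaced by an arbitrary function of $k$.
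\end{corollary}

We do not determine $M(k,b)$ for small $b$, so we do not settle
Question~\ref{que:growth}. The theorems imply the following bounds for it.

\begin{corollary}
As $k$ tends to infinity,
\[
(2-o(1))k\le\sup\{\chsf(G):\ch(G)\le k\}\le k^{3+o(1)}.
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower}. Since $\ch_b(G)$ is
nondecreasing in $b$, Theorem~\ref{thm:upper} with $\eps=1/2$ gives
$\ch_b(G)\le3k\max\{b,b_0\}$ for some $b_0=k^{2+o(1)}$.
\end{proof}

In Section~\ref{sec:lower}, we prove Theorem~\ref{thm:lower}. The
construction borrows the long code of Bellare, Goldreich and
Sudan~\cite{BGS}, in the biased form that Dinur and Safra~\cite{DS} used
for the vertex cover problem. In Section~\ref{sec:upper}, we prove
Theorem~\ref{thm:upper} by splitting lists in graphs of bounded degree and
arranging a $k$-choosable graph in levels. The latter step refines a
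decomposition that Zhang~\cite{Zhang} used to bound the list packing number.

We use the following notation. Graphs are finite and simple, logarithms
are natural unless a base is shown, and $[n]=\{1,\ldots,n\}$. We write
$\chi(G)$ for the chromatic number and $N[v]$ for the closed neighborhood
of $v$. The graph $\Gamma[K_r]$ is obtained from $\Gamma$ by replacing each
vertex with a clique of order $r$ and each edge with a complete join. We
call the vertices of $\Gamma$ \emph{points}, to distinguish them from the
vertices of $\Gamma[K_r]$. A graph $H$ is \emph{$(\alpha,\kappa)$-sparse}
if every set $X$ of at most $\alpha|V(H)|$ vertices spans at most
$\kappa|X|$ edges. Every such set then induces a $2\kappa$-degenerate graph.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The graph $G$ has an upper and a lower layer. Each lower vertex has up to
about $k$ upper neighbors, and the lower layer itself needs about $k$
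colors per unit of multiplicity. These demands add up to $2k$ unless the
color classes in the two layers are coordinated. Coordination takes place
through \emph{labels}, which are divided into groups. One group suffices
for any $k$-list assignment. For a $b$-fold coloring, we find a part of the
lower layer in which almost no color can make use of a label.

Subsections~\ref{sub:strings} and~\ref{sub:sparse} prepare the components,
and Subsection~\ref{sub:construction} assembles them. We prove the two
coloring properties in Subsections~\ref{sub:choosable} and~\ref{sub:bad}.

It suffices to prove the theorem with $30\eps$ in place of $\eps$. We
choose parameters
\[
1\gg\eps\gg p\gg\delta\gg1/s\gg1/k,\,1/b,
\]
meaning that each is sufficiently small in terms of those to its left,
with no relation between $k$ and $b$. The numbers $1/\eps$, $1/p$ and $s$
are integers. Let
\begin{gather*}
J=p^{-5},\qquad \gamma=(\log s)^{-9},\qquad \theta=(\log s)^{-81},\\
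q=\lfloor(1-6\eps)k/s\rfloor,\qquad m=\lfloor(1-6\eps)pk\rfloor,\\
h=\lceil2k/(\theta s)\rceil,\qquad t=\lfloor\delta k\rfloor,\\
\ell=\lfloor(2-30\eps)kb\rfloor,\qquad a=\lfloor(1+\eps)\ell/s\rfloor.
\end{gather*}
Then
\begin{equation}\label{eq:sizes}
kb\le\ell\le sa\le(2-28\eps)kb.
\end{equation}

\subsection{Biased strings}\label{sub:strings}

Let $\Lambda$ be a finite set. For $0<\alpha\le1/2$, let $\mu_\alpha$ be
the distribution on $\{0,1\}^\Lambda$ whose coordinates are independent and
equal to $1$ with probability $\alpha$. The functions
\[
\psi_S(x)=\prod_{\lambda\in S}\frac{x_\lambda-\alpha}{\sqrt{\alpha(1-\alpha)}}
\qquad(S\subseteq\Lambda)
\]
form an orthonormal basis under $\mu_\alpha$. Write
$\hat f(S)=\E f\psi_S$, and omit the braces when $S$ is a singleton. The
General Hypercontractivity Theorem~\cite[Chapter~10]{OD} gives, for
$f\colon\{0,1\}^\Lambda\to[0,1]$ and $0\le\sigma\le\alpha^{1/4}/\sqrt3$,
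\begin{equation}\label{eq:hyper}
\sum_S\sigma^{2|S|}\hat f(S)^2\le\|f\|_{4/3}^2\le(\E f)^{3/2}.
\end{equation}

Let $x\sim\mu_p$ and $\Sigma\subseteq\Lambda$. A random string $u$ is
\emph{linked to $x$ on $\Sigma$} if, given $x$, its coordinates are
independent and
\[
\Pr(u_\lambda=1\mid x)=
\begin{cases}
1,&\lambda\in\Sigma,\ x_\lambda=1,\\
(\eps-p)/(1-p),&\lambda\in\Sigma,\ x_\lambda=0,\\
\eps,&\lambda\notin\Sigma.
\end{cases}
\]
Then $u\sim\mu_\eps$. For $\lambda\in\Sigma$, we have
$x_\lambda\le u_\lambda$, and these two bits have correlation
$\rho=\sqrt{p(1-\eps)/(\eps(1-p))}\le\sqrt{p/\eps}$. We expand functions of
$x$ under $\mu_p$ and functions of $u$ under $\mu_\eps$. For
$f\colon\{0,1\}^\Lambda\to[0,1]$, let $f^\Sigma(x)=\E(f(u)\mid x)$. Then
\begin{equation}\label{eq:linked}
f^\Sigma=\sum_{S\subseteq\Sigma}\rho^{|S|}\hat f(S)\psi_S
\qquad\text{and}\qquad
\E(f^\Sigma)^2\le(\E f)^{3/2},
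\end{equation}
where the inequality follows from~\eqref{eq:hyper}.

\begin{lemma}\label{lem:correlation}
Let $F(x)$ and $f_1(u),\ldots,f_J(u)$ take values in $[0,1]$, with
$\E F\le2p$, and let $\Sigma_1,\ldots,\Sigma_J\subseteq\Lambda$. If the
sets $\{\lambda\in\Sigma_j:|\hat f_j(\lambda)|\ge p^5\}$ are pairwise
disjoint, then
\[
\frac1J\sum_{j=1}^J\bigl|\E Ff_j^{\Sigma_j}-\E F\,\E f_j\bigr|\le\eps p.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:linked}, the $j$th difference equals
$\sum_{\varnothing\ne S\subseteq\Sigma_j}\rho^{|S|}\hat F(S)\hat f_j(S)$.
By the Cauchy--Schwarz inequality, the sets with $|S|\ge2$ contribute at
most $\rho^2\sqrt{2p}$ in absolute value.

Let $Z=\sum\hat F(\lambda)\psi_\lambda$, summed over the $\lambda$ with
$|\hat F(\lambda)|<p^2$, and let $w=\E Z^2$. Since
$\E\psi_\lambda^4\le1/p$, we have $\E Z^4\le3w^2+p^3w$. If $w\ge p^3$, then
H\"older's inequality gives $w=\E FZ\le(2p)^{3/4}(4w^2)^{1/4}$. Hence
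$w\le6p^{3/2}$ in either case, and these singletons contribute at most
$3\rho p^{3/4}$.

At most $2p^{-3}$ coordinates satisfy $|\hat F(\lambda)|\ge p^2$. By
hypothesis, each contributes at most $p^5+1/J$ on average over $j$. The
average in the statement is therefore at most
$\rho^2\sqrt{2p}+3\rho p^{3/4}+4p^2\le\eps p$.
\end{proof}

The next lemma will show that a list assignment can interfere with only a
bounded number of groups of labels.

\begin{lemma}\label{lem:copies}
Let $Z_1,\ldots,Z_T$ be independent random variables, and let $\omega$ be
any random variable on the same space with values in a finite set $\Omega$.
Suppose that sets $E_w$ satisfy $\Pr(Z_\tau\in E_w)\le1/(3k)$ for all
$w\in\Omega$ and $\tau\in[T]$. Then $\Pr(Z_\tau\in E_\omega)>1/k$ for fewer
than $27k^3|\Omega|$ indices $\tau$.
\end{lemma}

\begin{proof}
Take any $27k^3|\Omega|$ indices. For fixed $w$, by Chebyshev's inequality,
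the proportion of them with $Z_\tau\in E_w$ exceeds $2/(3k)$ with
probability at most $1/(3k|\Omega|)$. By the union bound over $w$, the
expected proportion with $Z_\tau\in E_\omega$ is at most $1/k$.
\end{proof}

\subsection{Construction of two sparse graphs}\label{sub:sparse}

\begin{lemma}\label{lem:sampling}
Let $V$ be a set of $N$ points, and let $\nu$ be a distribution on
$V\times V$ with $\nu(X\times X)\le2(|X|/N)^{3/2}$ for all $X\subseteq V$.
For a positive integer $d$, draw $dN$ pairs independently from $\nu$. With
probability at least $9/10$, the following holds. For every graph $\Gamma$
on $V$ whose edges are among these pairs, every $r\ge1$ and every
$\alpha\ge1/N$, the graph $\Gamma[K_r]$ is
$(\alpha,r(5+24d\alpha^{1/4}))$-sparse.
\end{lemma}

\begin{proof}
If $|X|=i=\sigma N$, then the number of pairs in $X$ is binomial with mean
at most $2di\sigma^{1/2}$. It exceeds $(4+20d\sigma^{1/4})i$ with
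probability at most $(e\sigma^{1/4}/10)^{4i}$. There are at most
$(e/\sigma)^i$ such sets, and $\sum_{i\ge1}(e^5/10^4)^i<1/10$. Assume that
no set exceeds this bound.

Let $U$ be a set of at most $\alpha rN$ vertices of $\Gamma[K_r]$. Choose
one vertex from each clique independently and uniformly, and let $X$
consist of the points whose chosen vertex is in $U$. Then
$\E|X|=|U|/r\le\alpha N$, and
\[
\E|X|^{5/4}\le(\E|X|)^{3/4}(\E|X|^2)^{1/4}\le(2\alpha N)^{1/4}\,\E|X|.
\]
The number of edges of $U$ between distinct cliques is $r^2$ times the
expected number of edges of $\Gamma[X]$. It is thus at most
$r|U|(4+24d\alpha^{1/4})$. At most $r|U|$ edges of $U$ lie within cliques.
\end{proof}

\begin{lemma}\label{lem:upper-graph}
For every sufficiently large $n$, there is an $s$-partite graph $\Gamma_1$
with parts of size $n$ and maximum degree at most $k$ such that
\begin{enumerate}
\item every independent set has at most $\eps^2n$ points outside some part;
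\item $\Gamma_1[K_q]$ is both $(\gamma,\eps^3k)$-sparse and
$(\theta,\gamma^2k)$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sampling} with $N=sn$, $d=\lceil s\log^2s\rceil$ and
$\nu$ uniform on pairs of points in different parts. Since
$q(5+24d\alpha^{1/4})\le k(5/s+48\alpha^{1/4}\log^2s)$, its conclusion
implies~(2).

Let $w=2\lfloor\eps^2n/4\rfloor$ and $\sigma=w/N\ge\eps^2/(3s)$. From a set
with more than $\eps^2n/2$ points outside every part, we can greedily
select $w/2$ disjoint pairs, each meeting two parts. Their union $X$
satisfies $\nu(X\times X)\ge\sigma^2/2$. The probability that some such $X$
contains no drawn pair is at most
$(e/\sigma)^{\sigma N}e^{-dN\sigma^2/2}$, which tends to zero with $n$.
Fix an outcome for which this does not happen and the conclusion of
Lemma~\ref{lem:sampling} holds. At most $2dN/k\le\eps^2n/2$ points lie in
more than $k$ pairs. Delete all pairs containing these points, and take the
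remaining pairs as edges.
\end{proof}

The second graph is a sparse sample of the graph of disjoint subsets used
in~\cite{DS}. The eigenvalue estimate in the proof is the weighted Hoffman
bound; see Friedgut~\cite{Friedgut}.

\begin{lemma}\label{lem:lower-graph}
Let each of $N$ points carry a string in $\{0,1\}^\Lambda$, so that the
string of a uniformly random point has distribution $\mu_p$. If $N$ is
sufficiently large in terms of $\Lambda$ and the parameters, then there is
a graph $\Gamma_2$ on these points with maximum degree at most $k$ such that
\begin{enumerate}
\item the strings of adjacent points have no common coordinate equal to $1$;
\item for every independent set $I$, some set $\mathcal F$ of strings with
$\mu_p(\mathcal F)\le(1+\eps)p$ contains the strings of all but
$2\eps pN$ points of $I$;
\item $\Gamma_2[K_m]$ is $(p^{20},\eps^3k)$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
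Choose strings $x,x'$ by letting $(x_\lambda,x'_\lambda)$ be $(1,0)$,
$(0,1)$ or $(0,0)$ with probabilities $p$, $p$ and $1-2p$, independently
for all $\lambda$. Then independently choose a uniform point carrying each
string. Let $\nu$ be the resulting distribution. For a set $X$ of
$\alpha N$ points, let $f_X(x)$ be the proportion of the points carrying
$x$ that lie in $X$. Then
\[
\nu(X\times X)=\sum_S\Bigl(\frac{-p}{1-p}\Bigr)^{|S|}\hat f_X(S)^2.
\]
Parseval's identity and~\eqref{eq:hyper} give
\begin{equation}\label{eq:hoffman}
\frac{\alpha(\alpha-p)}{1-p}\le\nu(X\times X)\le\alpha^{3/2}.
\end{equation}

Apply Lemma~\ref{lem:sampling} with $d=p^{-5}$. Its conclusion implies~(3),
since $29m\le\eps^3k$. With probability at least $1-2^Ne^{-N}$, every $X$
with $\nu(X\times X)\ge p^5$ contains a drawn pair. Call a point
\emph{exceptional} if it is paired with itself or lies in more than $k$
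pairs. The expected number of points of the first kind is bounded
independently of $N$, and at most $2dN/k$ are of the second kind. We may
thus fix an outcome with both preceding properties and with at most
$\eps pN$ exceptional points. The pairs avoiding these points form a graph
$\Gamma_2$ satisfying~(1) and~(3).

Let $X$ be the set of nonexceptional points of an independent set $I$. Then
$\nu(X\times X)<p^5$. Let $\mathcal F=\{x:f_X(x)\ge\eps p\}$. At most
$\eps pN$ points of $X$ have strings outside $\mathcal F$. The set $X'$ of
all points with strings in $\mathcal F$ satisfies
$\nu(X'\times X')\le p^5/(\eps p)^2<\eps p^2$. By~\eqref{eq:hoffman}, we
obtain $\mu_p(\mathcal F)\le(1+\eps)p$.
\end{proof}

Both $\Gamma_1[K_q]$ and $\Gamma_2[K_m]$ have maximum degree at most $k^2$.
Their sparsity allows us to complete partial colorings.

\begin{lemma}\label{lem:completion}
Let $\alpha\in\{\gamma,p^{20}\}$, and let $H$ be an
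$(\alpha,\eps^3k)$-sparse graph on $N$ vertices with maximum degree at most
$k^2$ and lists of size at least $\eps k$. Reserve each color independently
with probability $\eps$. With probability at least $9/10$, the following
holds. Every proper partial list coloring that avoids the reserved colors
and leaves at most $\alpha N/2$ vertices uncolored can be completed after
uncoloring at most $N/k$ further vertices.
\end{lemma}

\begin{proof}
Let $S_0$ consist of the vertices with fewer than $\eps^2k/2$ reserved
colors. By the Chernoff and Markov inequalities, $|S_0|\le N/k^4$ with
probability at least $9/10$. Let $\kappa=\eps^3k$. Starting from $S_0$,
repeatedly add a vertex with more than $2\kappa$ neighbors in the current
set. The final set $S$ has size at most $2|S_0|$, since otherwise some set
of $2|S_0|$ vertices would span more than $2\kappa|S_0|$ edges.

Uncolor $S$ and its neighbors, which together number at most $N/k$. Color
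$S$ greedily, using $2\kappa$-degeneracy. Each remaining uncolored vertex
has at least $\eps^2k/2-2\kappa>2\kappa$ reserved colors not used on its
neighbors. There are at most $\alpha N$ such vertices, so they can also be
colored greedily.
\end{proof}

\subsection{Construction of the graph $G$}\label{sub:construction}

By Ramsey's theorem, there is an integer $N_0$ such that every partition of
the $\ell$-subsets of $[N_0]$ into $\binom\ell a$ classes has a homogeneous
set of size $(sa+1)\ell$. Let $\mathcal C=\binom{[N_0]}\ell\times[s]$, and
call its elements \emph{clusters}. Let $\mathcal R$ be a set of
$h|\mathcal C|+k^3$ \emph{roles}. A \emph{plan} $P$ assigns a set $P(C)$ of
at most $h$ roles to each cluster $C$.

For an integer $T$ to be chosen, let $\Lambda$ be the set of
\emph{labels} $(P,\tau,r)$, where $P$ is a plan, $\tau\in[T]$ and
$r\in\mathcal R$. The labels with the same $P$ and $\tau$ form a
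\emph{group}. The label $(P,\tau,r)$ is \emph{available} at $C$ if
$r\in P(C)$. Thus at most $h$ labels of each group are available at any
one cluster. A \emph{mask} is a set containing at most $t$ labels from
each group.

\begin{observation}\label{obs:masks}
There is a family $\mathcal D$ of masks such that every mask of size at
most $p^{-15}sa$ is contained in a member of $\mathcal D$, and
$|\mathcal D|=O(\log T)$ as $T\to\infty$ with all other parameters fixed.
\end{observation}

\begin{proof}
Let $w=p^{-15}sa$. Choose $t$ labels uniformly from each group,
independently. The resulting mask contains a given mask of size at most $w$
with probability at least $|\mathcal R|^{-w}$. There are at most
$(|\Lambda|+1)^w$ masks to cover, and $|\Lambda|=O(T)$. Hence $O(\log T)$
independent choices suffice with positive probability.
\end{proof}

A \emph{test} consists of an $sa$-subset $Y$ of $[N_0]$, a mask
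$D\in\mathcal D$, and an array $(C_{ji})_{j\in[J],\,i\in[s]}$ of clusters.
There are $O(\log T)$ tests, so we can fix $T$ such that
\begin{equation}\label{eq:T}
T>27k^3\,2^{|\mathcal R|}
\left(\binom{N_0}\ell+\text{the number of tests}\right).
\end{equation}
Finally, let $n$ be a sufficiently large multiple of $\eps^{-|\Lambda|}$.

For each $\ell$-subset $Z$ of $[N_0]$, take a copy $A_Z$ of
$\Gamma_1[K_q]$, called an \emph{upper graph}. Identify its $i$th part
with the cluster $(Z,i)$. Assign strings in $\{0,1\}^\Lambda$ to its points
so that the string of a uniform point of each cluster has distribution
$\mu_\eps$.

Each test defines the following experiment. Choose $j\in[J]$ uniformly
and, independently, $x\sim\mu_p$. Let $\Sigma_{ji}$ be the set of labels
that are available at $C_{ji}$ and not in $D$. Independently for each
$i\in[s]$, choose a string linked to $x$ on $\Sigma_{ji}$, and then a
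uniform point $w_i$ of $C_{ji}$ carrying that string. Given $j$, the point
$w_i$ is uniform in $C_{ji}$.

All outcomes $(j,x,w_1,\ldots,w_s)$ have rational probabilities. Take a
sufficiently large set of new points and assign outcomes to them with
exactly these frequencies. Apply Lemma~\ref{lem:lower-graph} to their
strings $x$. The resulting copy of $\Gamma_2[K_m]$ is the \emph{lower
graph} of the test. Join the clique of each of its points completely to
the cliques of the upper points $w_1,\ldots,w_s$ in its outcome.

Let $G$ consist of all upper and lower graphs, these joining edges, and a
disjoint copy of $K_k$. Each vertex of an upper or lower graph inherits the
string of its point.

\subsection{The choice number of $G$}\label{sub:choosable}

\begin{lemma}\label{lem:choosable}
$\ch(G)=k$.
\end{lemma}

\begin{proof}
Because of the component $K_k$, it suffices to color the upper and lower
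graphs from an arbitrary assignment $L$ of lists of size $k$.

\smallskip\noindent\emph{Step 1: choosing a plan.}
A color is \emph{popular} in a cluster if it occurs in the lists of at
least a $\theta$ fraction of the vertices of that cluster. Each cluster has
at most $k/\theta$ popular colors. An upper vertex has \emph{type 1} if at
least $(1-\eps)k$ of its colors are popular in its cluster, and
\emph{type 2} otherwise.

Consider each upper graph $A$ separately. Independently declare each color
\emph{reserved} with probability $\eps$, \emph{free} with probability
$\eps$, and otherwise \emph{owned} by a uniformly chosen cluster of $A$.
Let $K_C$ be the set of colors that are popular in $C$ and owned by $C$.
For a vertex $v$ of type 1 in $C$, let $L'(v)=L(v)\cap K_C$, and call $v$
\emph{short} if $|L'(v)|<(1-4\eps)k/s$. For a vertex $v$ of type 2 in $C$,
let $L'(v)$ consist of the free colors of $L(v)$ that are not popular in
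$C$, and call $v$ \emph{short} if $|L'(v)|<\eps^2k/2$.

By the Chernoff and Markov inequalities, we can fix these choices so that
at most a $1/k$ fraction of the vertices of $A$ are short, $|K_C|\le h$ for
every cluster of $A$, and the conclusion of Lemma~\ref{lem:completion}
holds for $A$.

Choose an injection $\pi\colon\bigcup_{C\in\mathcal C}K_C\to\mathcal R$,
and define the plan $P$ by $P(C)=\pi(K_C)$. At least $k^3$ roles are
unused. Separately for each lower graph, extend $\pi$ by mapping the other
colors to unused roles. A random extension fails to be injective on a given
list with probability at most $1/k$. We fix an extension that is injective
on all but a $1/k$ fraction of the lists of that lower graph.

\smallskip\noindent\emph{Step 2: choosing a group.}
For $\tau\in[T]$, let $\lambda(c)=(P,\tau,\pi(c))$. For a vertex $v$ of
type 1 with string $u$, and a lower vertex $y$ with string $x$, let
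\[
L^*(v)=\{c\in L'(v):u_{\lambda(c)}=0\},\qquad
L^*(y)=\{c\in L(y):x_{\lambda(c)}=1\}.
\]
Call $v$ \emph{poor} if it is not short and $|L^*(v)|<q$. Call $y$
\emph{poor} if $|L^*(y)|<(1-\eps)pk$.

\begin{claim}
For some $\tau$, at most a $1/k$ fraction of each upper graph and at most a
$2/k$ fraction of each lower graph is poor.
\end{claim}

\begin{proof}
Choose a uniform vertex of a fixed upper or lower graph. The restrictions
$Z_\tau\in\{0,1\}^{\mathcal R}$ of its string to the groups $(P,\tau)$ are
independent. In an upper graph, let $\omega=\pi(L'(v))$ if the vertex $v$
has type 1, and $\omega=\varnothing$ otherwise. For a set $w$ of at least
$(1-4\eps)k/s$ roles, let $E_w$ consist of the strings with fewer than $q$
zeros on $w$. In a lower graph, let $\omega=\pi(L(y))$. For a set $w$ of
$k$ roles, let $E_w$ consist of the strings with fewer than $(1-\eps)pk$
ones on $w$. For all other $w$, let $E_w=\varnothing$.

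Chernoff's inequality gives $\Pr(Z_\tau\in E_w)\le1/(3k)$. By
Lemma~\ref{lem:copies}, each upper or lower graph excludes fewer than
$27k^32^{|\mathcal R|}$ values of $\tau$. By~\eqref{eq:T}, some value
remains.
\end{proof}

Fix this value of $\tau$.

\smallskip\noindent\emph{Step 3: coloring the upper graphs.}
Color every vertex $v$ of type 1 that is neither short nor poor from
$L^*(v)$, using distinct colors within each clique. This is proper because
distinct clusters of an upper graph own disjoint sets of colors.

Let every vertex $v$ of type 2 that is not short choose
$\xi(v)\in L'(v)$ uniformly and independently. For a color $c$, let $X_c$
be the set of these vertices with $c\in L'(v)$. It contains at most a
$\theta$ fraction of each cluster. By Lemma~\ref{lem:upper-graph}, we can
order $X_c$ so that each vertex has at most $2\gamma^2k$ earlier neighbors.
Color $v$ with $\xi(v)$ unless an earlier neighbor in $X_{\xi(v)}$ made the
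same choice, in which case we \emph{reject} $v$. The probability of
rejection is at most $4\gamma^2/\eps^2\le\gamma/8$.

\begin{claim}
We can choose $\xi$ so that at most a $\gamma/4$ fraction of each cluster
is rejected and, in each lower graph, the number of upper neighbors $v$ of
$y$ with $\xi(v)\in L(y)$ is at most $\delta k$ on average over $y$.
\end{claim}

\begin{proof}
Fix a lower graph, and let $y$ be a uniform vertex of it, with outcome
$(j,x,w_1,\ldots,w_s)$. Let $f_c(w)$ be the fraction of the clique of $w$
that lies in $X_c$, and let $n_c=q\sum_if_c(w_i)$. Condition on $j$, and
write $\alpha_{ic}=\E f_c(w_i)$. Then $\alpha_{ic}\le\theta$ and
$\sum_c\alpha_{ic}\le k$. Averaging $f_c$ over the points with the same
string and applying~\eqref{eq:linked}, we see that $\E(f_c(w_i)\mid x)$ has
second moment at most $\sqrt\theta\,\alpha_{ic}$. The points $w_i$ are
independent given $x$, so
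\[
\sum_c\E n_c^2\le q^2(1+s\sqrt\theta)\sum_{i,c}\alpha_{ic}
\le k^3(1/s+\sqrt\theta).
\]
By the Cauchy--Schwarz inequality, the average in the claim therefore has
expectation at most
\[
\frac2{\eps^2k}\,\E\sum_{c\in L(y)}n_c
\le\frac{2k}{\eps^2}\bigl(1/s+\sqrt\theta\bigr)^{1/2}\le\frac{\delta k}2.
\]

This average is a sum of independent variables, one for each choice
$\xi(v)$, each with values in $[0,s/n]$. Its variance is thus $O(1/n)$,
where the constant does not depend on $n$ or $L$. The rejected fraction of
a cluster also has variance $O(1/n)$, since upper graphs have maximum
degree at most $k^2$. The numbers of clusters and lower graphs do not
depend on $n$, so Chebyshev's inequality proves the claim.
\end{proof}

At most a $\gamma/4+2/k\le\gamma/2$ fraction of each upper graph is now
uncolored, and no reserved color has been used. Complete the coloring by
Lemma~\ref{lem:completion}. Call a vertex \emph{irregular} if it is colored
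or recolored during the completion. The irregular fraction of each cluster
is at most $\gamma/4+3s/k\le\delta$.

\smallskip\noindent\emph{Step 4: coloring the lower graphs.}
Fix a lower graph with mask $D$. From each list, delete the colors used on
upper neighbors. At least $k-sq\ge\eps k$ colors remain.

Suppose that $c\in L^*(y)$ is used on an upper neighbor $v$ that has type 1
and is not irregular. Then $\lambda(c)$ is available at the cluster of $v$,
and the strings of $v$ and $y$ satisfy $u_{\lambda(c)}=0$ and
$x_{\lambda(c)}=1$. By the definition of linked strings,
$\lambda(c)\in D$. At most $t\le\delta k$ colors of $L^*(y)$ are lost in
this way. On average over $y$, at most $\delta k$ colors are lost to the
choices $\xi(v)$, and at most $\delta sq\le\delta k$ to irregular vertices.

By Markov's inequality, all but a $3\delta/(\eps p)+2/k$ fraction of the
vertices $y$ retain at least $(1-2\eps)pk$ colors of $L^*(y)$. Reserve
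colors afresh as in Lemma~\ref{lem:completion}. We can do so in such a way
that its conclusion holds and all but a
$3\delta/(\eps p)+3/k\le p^{20}/2$ fraction of the vertices retain at least
$m$ unreserved colors of $L^*(y)$. Color these vertices with such colors,
distinctly within each clique. By Lemma~\ref{lem:lower-graph}(1), vertices
at adjacent points have disjoint sets $L^*(y)$, so this partial coloring is
proper. Lemma~\ref{lem:completion} completes it.
\end{proof}

\subsection{A list assignment with no $b$-fold coloring}\label{sub:bad}

Give every vertex of $A_Z$ the list $Z$, and give every vertex of a lower
graph the set $Y$ of its test. Give $K_k$ any lists of size $\ell$.
By~\eqref{eq:sizes}, all lists have size at least $\ell$. Suppose that they
admit a $b$-fold coloring. We say that a point \emph{uses} the colors that
appear on its clique. Upper points use $qb$ colors each, and lower points
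use $mb$. For a cluster $C$ and a color $c$, let $f_{C,c}(u)$ be the
proportion of the points of $C$ with string $u$ that use $c$.

\begin{claim}\label{cl:ramsey}
There is an $sa$-set $Y\subseteq[N_0]$ such that every $a$-subset $X$ of
$Y$ has a cluster $C(X)$ with
\[
\sum_{c\in X}\E f_{C(X),c}\ge(1-9\eps)kb/s.
\]
\end{claim}

\begin{proof}
Fix $Z$. By Lemma~\ref{lem:upper-graph}(1), we can assign each $c\in Z$ to
a cluster of $A_Z$ so that at most $\eps^2n$ points in the other clusters
of $A_Z$ use $c$. Let $a_C$ be the number of colors assigned to $C$, and
let $z_C$ be the sum of $\E f_{C,c}$ over the other colors. Then
$\sum_Ca_C=\ell$ and $\sum_Cz_C\le\eps^2\ell$. Some cluster thus satisfies
$a_C+z_C/\eps\le(1+\eps)\ell/s$, so $a_C\le a$ and $z_C\le2\eps kb/s$.
Extend its assigned colors to an $a$-set $X_Z\subseteq Z$. The sum of
$\E f_{C,c}$ over $X_Z$ is at least $qb-z_C\ge(1-9\eps)kb/s$.

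Classify the sets $Z$ by the positions of $X_Z$ in the increasing
enumeration of $Z$. Take a homogeneous set of size $(sa+1)\ell$, and let
$Y$ consist of its elements in positions $\ell,2\ell,\ldots,sa\ell$. Every
$a$-subset $X$ of $Y$ extends to an $\ell$-subset $Z$ of the homogeneous set
in which $X$ occupies the prescribed positions. Then $X=X_Z$.
\end{proof}

A label $\lambda$ is \emph{marked} for $(C,c)$ if it is available at $C$
and $|\hat f_{C,c}(\lambda)|\ge p^5$. By Parseval's identity, each pair has
at most $p^{-10}$ marked labels.

\begin{claim}\label{cl:rounds}
There are partitions $Y=X_{j1}\cup\cdots\cup X_{js}$ into $a$-sets, for
$j\in[J]$, and a mask $D\in\mathcal D$ with the following property. For
$c\in X_{ji}$, let $\Lambda_j(c)$ be the set of labels marked for
$(C(X_{ji}),c)$. Then the sets $\Lambda_j(c)\setminus D$, for $j\in[J]$,
are pairwise disjoint for all but $\eps|Y|$ colors $c\in Y$.
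\end{claim}

\begin{proof}
Let $K=p^{-15}$, $t'=\lfloor t/(KJ)\rfloor$ and
$r=\lceil\theta^{-2}\rceil$. We choose the partitions in order, enlarging
an initially empty set $D$ as we proceed. Before choosing the $j$th,
enumerate $\Lambda_1(c)\cup\cdots\cup\Lambda_{j-1}(c)$ as
$\lambda_1(c),\lambda_2(c),\ldots$ for each $c$. This sequence has at most
$K$ terms.

For $g\in[K]$, a \emph{$g$-block} is a set of $t'$ colors whose labels
$\lambda_g(c)$ are defined, distinct and in one group. Select a maximal
family of disjoint $g$-blocks. Among the colors outside these blocks, the
labels $\lambda_g(c)$ take fewer than $t'$ values in each group. Add all
these labels to $D$. Divide the selected $g$-blocks into $r$ subfamilies,
each containing at most $sa/(t'r)+1$ blocks.

The \emph{pattern} of a color records, for each $g$, which subfamily
contains its $g$-block, if it has one. There are at most $(r+1)^K$ patterns.
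Order $Y$ by pattern and cut it into $s$ consecutive $a$-sets to obtain the
$j$th partition. At most $(r+1)^K$ parts contain different patterns.

Let $X$ be any other part. Suppose that $c\in X$ and that
$\Lambda_j(c)\setminus D$ contains an earlier label $\lambda_g(c)$. Then
$c$ lies in a selected $g$-block, and $\lambda_g(c)$ is available at
$C(X)$. Each $g$-block contains at most $h$ such colors, and the $g$-blocks
meeting $X$ belong to one subfamily. Hence the fraction of $Y$ for which an
earlier label outside $D$ reappears is at most
\[
\frac{(r+1)^K}s+\frac{Kh}a\Bigl(\frac{sa}{t'r}+1\Bigr)
\le\frac{(r+1)^K}s+\frac{6K^2J\theta}\delta+\frac{3K}{\theta b}
\le\frac\eps J.
\]
Here we used $hs\le3k/\theta$, $t'\ge\delta k/(2KJ)$ and $a\ge kb/s$,
together with the fact that $r$ is bounded by a power of $\log s$.

After $J$ steps, at most $\eps|Y|$ colors violate the required property.
The set $D$ has at most $KJt'\le t$ labels in each group, and it has at
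most $K|Y|$ labels because it is contained in $\bigcup_{j,c}\Lambda_j(c)$.
By Observation~\ref{obs:masks}, we can enlarge it to a member of
$\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the lower graph of the test given by $Y$, $D$ and
$C_{ji}=C(X_{ji})$. Fix $c\in Y$, and let $\beta_c$ be the fraction of its
points that use $c$. These points are independent in $\Gamma_2$. Let $F$ be
the indicator of the set $\mathcal F$ given by
Lemma~\ref{lem:lower-graph}(2). For each $j$, take $i$ with $c\in X_{ji}$,
and put $f_j=f_{C_{ji},c}$ and $\Sigma_j=\Sigma_{ji}$. A lower point cannot
use $c$ if its point $w_i$ does. Therefore
\[
\beta_c\le2\eps p+\frac1J\sum_{j=1}^J\E F\bigl(1-f_j^{\Sigma_j}\bigr).
\]
In particular, $\beta_c\le(1+3\eps)p$. Let
$\alpha_c=J^{-1}\sum_j\E f_j$. By Claim~\ref{cl:rounds} and
Lemma~\ref{lem:correlation}, all but $\eps|Y|$ colors satisfy
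$\beta_c\le p(1-\alpha_c)+4\eps p$. Claim~\ref{cl:ramsey} gives
$\sum_c\alpha_c\ge(1-9\eps)kb$. Using~\eqref{eq:sizes}, we obtain
\[
mb=\sum_{c\in Y}\beta_c
\le p\bigl(|Y|-(1-9\eps)kb\bigr)+5\eps p|Y|\le(1-9\eps)pkb.
\]
This contradicts $m\ge(1-7\eps)pk$. Thus $\ch_b(G)>(2-30\eps)kb$, while
$\ch(G)=k$ by Lemma~\ref{lem:choosable}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The notation of Section~\ref{sec:lower} is no longer in force, and all
implicit constants in this section are absolute. An \emph{$r$-splitting}
of a list assignment $L$ consists of subsets $L_1(v),\ldots,L_r(v)$ of each
$L(v)$ such that $L_i(u)\cap L_j(v)=\varnothing$ whenever $i\ne j$ and
$u\in N[v]$. A random partition of the colors gives a nearly even splitting
when the lists are much larger than the logarithm of the order of the
graph. In Subsections~\ref{sub:potential} and~\ref{sub:splitting}, we
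replace the order by the maximum degree, at the cost of squaring the
logarithm. Subsection~\ref{sub:levels} arranges a $k$-choosable graph in
levels, and Subsection~\ref{sub:coloring} colors these levels from the top.

\subsection{Measuring distance from the normal distribution}
\label{sub:potential}

Let $0<\eta\le1/10$, $U=\eta^{-1/3}$ and $\ell\ge\eta^{-7}$. For
$z\in\mathbb R^\ell$, let
\begin{gather*}
D(t)=\frac1\ell\sum_ce^{itz_c}-e^{-t^2/2},\qquad
Q(z)=\int_0^U\frac{|D(t)|^2}{t^2}\,dt,\\
W(z)=Q(z)+\frac\eta\ell\sum_cz_c^2.
\end{gather*}
Let $\Phi$ be the standard normal distribution function. Esseen's smoothing
inequality~\cite[Chapter~V]{Petrov}, followed by the Cauchy--Schwarz
inequality, gives
\begin{equation}\label{eq:esseen}
\sup_y\Bigl|\frac{|\{c:z_c\le y\}|}\ell-\Phi(y)\Bigr|
=O\Bigl(\int_0^U\frac{|D(t)|}t\,dt+\frac1U\Bigr)
=O\Bigl(\sqrt{UQ(z)}+\frac1U\Bigr).
\end{equation}

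\begin{lemma}\label{lem:potential}
At every $z\in\mathbb R^\ell$,
\begin{enumerate}
\item $|\partial_cQ|\le8/\ell$ for every $c$;
\item all eigenvalues of the Hessian of $W$ are at least $-4U/\ell$;
\item $z\cdot\nabla W\ge W+\sum_c\partial_c^2W-4\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ is standard normal, then
\[
\partial_cQ=\frac2\ell\int_0^U\Bigl(\E\sin t(z_c-Z)
-\frac1\ell\sum_{c'}\sin t(z_c-z_{c'})\Bigr)\frac{dt}t.
\]
Since $|\int_0^Ut^{-1}\sin(ty)\,dt|\le2$ for all $y$, this proves~(1). As
$|D|\le2$, the second derivative of $|D(t)|^2$ in any unit direction of $z$
is at least $-4t^2/\ell$. This proves~(2).

Let $\mathcal A=\sum_c(\partial_c^2-z_c\partial_c)$. Then
$\mathcal AD=-t^2D-t\,\partial_tD$, and hence
\[
\mathcal A|D|^2=-2t^2|D|^2-t\,\partial_t|D|^2+2t^2/\ell.
\]
Divide by $t^2$ and integrate by parts, using $|D(t)|^2/t\to0$ as $t\to0$.
This gives $\mathcal AQ\le-Q+2U/\ell$. Also,
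$\mathcal A(W-Q)=2\eta-2(W-Q)$. Thus $\mathcal AW\le-W+4\eta$, which is~(3).
\end{proof}

\subsection{Splitting lists in graphs of bounded degree}\label{sub:splitting}

We assign each color a real function that varies slowly along edges, so
that the values on every list are nearly normally distributed. The proof
considers a minimizer of a potential and perturbs it within a subspace of
small codimension. Such restricted perturbations are familiar from
discrepancy theory; see Lovett and Meka~\cite{LM}.

\begin{lemma}\label{lem:smooth}
Let $H$ have maximum degree at most $\Delta\ge2$, let $0<\eta\le1/10$, and
let all lists $L(v)$ have size $\ell\ge\eta^{-7}\log^2(8\Delta)$. There are
functions $F_c\colon V(H)\to\mathbb R$, one for each color, such that every
vertex $v$ satisfies
\[
W\bigl((F_c(v))_{c\in L(v)}\bigr)
+\frac1\ell\sum_{c\in L(v)}\max_{u\in N[v]}|F_c(u)-F_c(v)|=O(\eta).
\]
\end{lemma}

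\begin{proof}
We may assume that $H$ is connected. Let $\beta=\eta^{-1}\log(8\Delta)$ and
$\kappa=\eta^4/\beta$, so that $\beta/(\kappa\ell)\le\eta$. For an array
$F=(F_c(v))$ and a positive vector $x=(x_v)$, let
$W_v=W((F_c(v))_{c\in L(v)})$ and
\begin{gather*}
S_{vc}=\frac1\beta\log\sum_{u\in N[v]}\sum_{\sigma=\pm1}
e^{\beta\sigma(F_c(u)-F_c(v))}\sqrt{\frac{x_u}{x_v}},\\
\Psi(F,x)=\sum_vx_v\Bigl(W_v+\frac1\ell\sum_{c\in L(v)}S_{vc}\Bigr).
\end{gather*}
All $W_v$ and $S_{vc}$ are nonnegative.

Suppose that $x$ is a probability vector. Choose $v$ according to $x$, then
$c\in L(v)$ uniformly, and then $(u,\sigma)$ with probability proportional
to its term in $S_{vc}$. Write $\langle\cdot\rangle$ for the expectation.
For an array $\xi$ and a function $h$ on $V(H)$, put
\[
d\xi=\sigma(\xi_c(u)-\xi_c(v)),\qquad
\mathcal E(h)=\langle(h_u-h_v)^2\rangle.
\]
Let $W_v'$ and $W_v''$ be the first two derivatives of $W_v$ in the
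direction $\xi$. The derivatives of $\Psi(F+\tau\xi,x(1+\tau h))$ at
$\tau=0$ satisfy
\begin{align}
\Psi'&=\Bigl\langle W_v'+d\xi+h_v(W_v+S_{vc})
+\frac{h_u-h_v}{2\beta}\Bigr\rangle,\label{eq:first}\\
\Psi''&\le\bigl\langle W_v''+3\beta(d\xi)^2+2h_v(W_v'+d\xi)\bigr\rangle
-\frac{\mathcal E(h)}{8\beta}.\label{eq:second}
\end{align}
To verify~\eqref{eq:second}, condition on $v$ and $c$. The second
derivative of $(1+\tau h_v)S_{vc}$ is
\[
2h_v\E\,d\xi-\frac{\E(h_u-h_v)^2}{2\beta}
+\frac1\beta\operatorname{Var}\Bigl(\beta\,d\xi+\frac{h_u-h_v}2\Bigr),
\]
and the variance is at most
$3\beta^2\E(d\xi)^2+\frac38\E(h_u-h_v)^2$.

The function $\Psi(F,\cdot)$ extends continuously to the closed probability
simplex. Let $\Theta(F)$ be its maximum there. No boundary point is a
maximizer. Indeed, at such a point some edge $uv$ has $x_u=0<x_v$, and
moving a distance $\tau$ toward the uniform vector gains a positive
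multiple of $\sqrt\tau$ while losing at most a multiple of $\tau$.
By~\eqref{eq:second} with $\xi=0$ and connectivity, the Hessian in $x$ is
negative definite on the simplex. The maximizer is therefore unique, and it
depends smoothly on $F$ by the implicit function theorem.

Truncating all entries of $F$ to $[-4/\eta,4/\eta]$ does not increase any
$S_{vc}$ and, by Lemma~\ref{lem:potential}(1), does not increase any $W_v$.
Hence $\Theta$ has a global minimizer $F$ with entries in this interval.
Fix this $F$ and its maximizer $x$, and write $\Theta=\Theta(F)$. Every
first partial derivative of $W_v$ has absolute value at most $16/\ell$.
By~\eqref{eq:first} and optimality, all $\xi$ and $h$ satisfy
\begin{gather}
\langle W_v'+d\xi\rangle=0,\label{eq:statF}\\
\Bigl\langle h_v(W_v+S_{vc})+\frac{h_u-h_v}{2\beta}\Bigr\rangle
=\Theta\langle h_v\rangle.\label{eq:statx}
\end{gather}
Moreover, for every $\xi$ there is an $h$ with $\Psi''\ge0$. Namely, if
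$x(\tau)$ is the maximizer for $F+\tau\xi$ and $h_v=x_v'(0)/x_v$, then
$\Psi''$ is the second derivative of $\Theta(F+\tau\xi)$ at zero.

Take an orthonormal eigenbasis for the quadratic form $\mathcal E$ on
$L^2(x)$. Let $\phi_1=1,\phi_2,\ldots,\phi_r$ be its members with eigenvalue
at most $\kappa$, and put
\[
K_v=\sum_i\phi_i(v)^2\ge1,\qquad R_{uv}=\sum_i(\phi_i(u)-\phi_i(v))^2.
\]
Since $|\sqrt{K_u}-\sqrt{K_v}|\le\sqrt{R_{uv}}$, we have
\begin{equation}\label{eq:K}
\langle K_v\rangle=r,\qquad\langle R_{uv}\rangle\le\kappa r,\qquad
\langle|K_u-K_v|\rangle\le3\sqrt\kappa\,r.
\end{equation}

\begin{claim}\label{cl:trace}
$\langle K_v(W_v+dF)\rangle\le O(\eta r)$.
\end{claim}

\begin{proof}
For a real array $g=(g_{ci})$, let $\xi_c=\sum_ig_{ci}\phi_i$. Let $A_g(v)$
be the conditional expectation of $W_v'+d\xi$ given $v$, and define the
quadratic form
\[
\mathcal Q(g)=\Bigl\langle W_v''+3\beta(d\xi)^2
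+\frac{8\beta}\kappa A_g(v)^2\Bigr\rangle.
\]
If $A_g$ is orthogonal to $\phi_1,\ldots,\phi_r$, then every $h$ satisfies
\[
2\langle h_vA_g(v)\rangle
\le2\sqrt{\langle A_g(v)^2\rangle\,\mathcal E(h)/\kappa}
\le\frac{8\beta}\kappa\langle A_g(v)^2\rangle+\frac{\mathcal E(h)}{8\beta}.
\]
Choosing $h$ with $\Psi''\ge0$ in~\eqref{eq:second}, we obtain
$\mathcal Q(g)\ge0$. The orthogonality imposes $r$ linear conditions on
$g$, so $\mathcal Q$ has at most $r$ negative eigenvalues. By
Lemma~\ref{lem:potential}(2) and orthonormality,
$\mathcal Q(g)\ge-(4U/\ell)\sum g_{ci}^2$ for all $g$. The trace of
$\mathcal Q$ is thus at least $-4Ur/\ell$.

The trace is also the mean of $\mathcal Q(g)$ when the $g_{ci}$ are
independent standard normal variables. The functions $\xi_c$ are then
independent for distinct colors. Hence the mean of
$\langle A_g(v)^2\rangle$ is at most $2(256r+\kappa r)/\ell$, and the mean
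of $\langle(d\xi)^2\rangle$ is at most $\kappa r$. It follows that
\[
\Bigl\langle K_v\sum_{c'\in L(v)}\partial_{c'}^2W_v\Bigr\rangle\ge-O(\eta r).
\]

Now take $\xi_c(v)=K_vF_c(v)$. By Lemma~\ref{lem:potential}(3) and the last
inequality, $\langle W_v'\rangle\ge\langle K_vW_v\rangle-O(\eta r)$. Also,
$d\xi\ge K_v\,dF-(4/\eta)|K_u-K_v|$. The claim follows
from~\eqref{eq:statF} and~\eqref{eq:K}, since $\sqrt\kappa\le\eta^2$.
\end{proof}

\begin{claim}
$\Theta=O(\eta)$.
\end{claim}

\begin{proof}
Given $v$ and $c$, the number $S_{vc}$ equals the mean of
$dF+(2\beta)^{-1}\log(x_u/x_v)$ plus $1/\beta$ times the entropy of
$(u,\sigma)$. This entropy is at most $\log(8\Delta)=\eta\beta$. Thus
equation~\eqref{eq:statx} with $h=K$, together with~\eqref{eq:K} and
Claim~\ref{cl:trace}, gives
\begin{equation}\label{eq:theta}
\Theta r\le\frac1{2\beta}\Bigl\langle K_v\log\frac{x_u}{x_v}\Bigr\rangle
+O(\eta r).
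\end{equation}
Taking $h$ to be the indicator of a single vertex $v$ in~\eqref{eq:statx}
gives $\ell^{-1}\sum_cS_{vc}\le\Theta+1$. Therefore
$(2\beta)^{-1}\log(x_u/x_v)\le\Theta+1$ for every $u\in N[v]$. If
$K_u<K_v/4$, then $K_v\le4R_{uv}$. These pairs thus contribute at most
$4\kappa r(\Theta+1)$ to~\eqref{eq:theta}.

Let $y_v=x_vK_v$, so that $\sum_vy_v=r$. All other pairs satisfy
$x_u/x_v\le4y_u/y_v$. By Jensen's inequality, they contribute at most
\[
\frac1{2\beta}\sum_vy_v\log\Bigl(\frac4{y_v}\sum_{w\in N[v]}y_w\Bigr)
\le\frac{r\log(4\Delta+4)}{2\beta}\le\eta r.
\]
Hence $\Theta\le4\kappa(\Theta+1)+O(\eta)$, which proves the claim.
\end{proof}

Finally, fix $v$. Let $x'$ give weight $1/(2\Delta)$ to each neighbor of
$v$ and the remaining weight to $v$. At $x'$, we have
$S_{vc}\ge\max_{u\in N[v]}|F_c(u)-F_c(v)|-\eta$. Since $x'_v\ge1/2$ and
$\Psi(F,x')\le\Theta$, the lemma follows.
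\end{proof}

\begin{lemma}\label{lem:splitting}
There is an absolute constant $C_0$ with the following property. Let $H$
have maximum degree at most $\Delta\ge2$, let $r$ be a positive integer,
let $0<\zeta<1$, and let
\[
a\ge C_0(\zeta^{-1}\log2r)^{21}\log^2\Delta.
\]
Every assignment of lists of size at least $(1+\zeta)ra$ has an
$r$-splitting in which all sublists have size at least $a$.
\end{lemma}

\begin{proof}
Let $\zeta'=\zeta/(2\log_22r)$. We prove by induction on $j\le r$ that
lists of size at least $(1+\zeta')^{\lceil\log_2j\rceil}ja$ have such a
$j$-splitting. This suffices because
$(1+\zeta')^{\lceil\log_2r\rceil}\le1+\zeta$. The case $j=1$ is trivial.

For $j\ge2$, trim the lists to their minimum size $\ell$, and apply
Lemma~\ref{lem:smooth} with $\eta$ a sufficiently small constant multiple
of $(\zeta')^3$. Choose $y$ with
$\Phi(y)=\lfloor j/2\rfloor/j\in[1/3,1/2]$. Let $L^-(v)$ consist of the
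colors $c\in L(v)$ with $F_c\le y$ throughout $N[v]$, and let $L^+(v)$
consist of those with $F_c>y$ throughout $N[v]$. This is a $2$-splitting.
All but an $O(\sqrt\eta)$ fraction of the colors of $L(v)$ satisfy
$|F_c(u)-F_c(v)|\le\sqrt\eta$ for all $u\in N[v]$. By~\eqref{eq:esseen},
\[
|L^-(v)|\ge\bigl(\Phi(y)-O(\eta^{1/3})\bigr)\ell
\ge\frac{\Phi(y)\ell}{1+\zeta'},
\]
and similarly $|L^+(v)|\ge(1-\Phi(y))\ell/(1+\zeta')$. By induction, split
$L^-$ into $\lfloor j/2\rfloor$ parts and $L^+$ into $\lceil j/2\rceil$
parts.
\end{proof}

The exponent of $\log\Delta$ in Lemma~\ref{lem:splitting} cannot be
lowered. A $2$-splitting with nonempty sublists colors a bipartite graph,
and Yu and Yu~\cite{YY} constructed bipartite graphs with choice number
$\Omega(\log^2\Delta/(\log\log\Delta)^3)$.

\subsection{Levels in a $k$-choosable graph}\label{sub:levels}

The first paragraph of the next proof is the argument of
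Zhang~\cite[Claim~3.1]{Zhang}, and the second adapts the sampling in
Claim~3.2 of that paper.

\begin{lemma}\label{lem:levels}
Let $G$ be $k$-choosable with $k\ge2$, and let $R$ be a positive integer.
Put $B=k^{k+1}$ and $\Delta=64kB(2B)^{R+1}$. There is a function
$h\colon V(G)\to\mathbb Z$ such that every vertex $v$ has
\begin{enumerate}
\item at most $k-1$ neighbors $u$ with $h(u)\ge h(v)+2$;
\item at most $\Delta$ neighbors $u$ with $h(u)\ge h(v)-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for every $X\subseteq V(G)$, at most $B|X|$ vertices
have $k$ or more neighbors in $X$. Let $Y$ be the set of such vertices
outside $X$. Give the vertices of $X$ pairwise disjoint lists of size $k$.
For each $y\in Y$, select $k$ neighbors in $X$, and form the list of $y$ by
taking one color from each of their lists, uniformly and independently. A
fixed coloring of $X$ extends to $Y$ with probability at most
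$(1-k^{-k})^{|Y|}$. Hence $k^{|X|}(1-k^{-k})^{|Y|}\ge1$, and so
$|X|+|Y|\le(1+k^k\log k)|X|\le B|X|$.

Suppose that some $G[S]$ has minimum degree $d>8kB$. Put each vertex of $S$
into $X$ independently with probability $4k/d$. By Chebyshev's inequality,
each vertex of $S$ has at least $k$ neighbors in $X$ with probability at
least $1/2$. Thus $|S|/2\le B\,\E|X|<|S|/2$, a contradiction. Every set $S$
therefore spans at most $8kB|S|$ edges.

Start with $h=0$. As long as some vertex $v$ violates~(1) or~(2), increase
$h(v)$ by one. For $i\in\mathbb Z$, let $S_i=\{v:h(v)\ge i\}$. These sets
only grow. For $i\ge1$, a vertex entering $S_i$ has at least $k$ neighbors
in $S_{i+1}$ or more than $\Delta$ neighbors in $S_{i-1-R}$. At every stage,
we thus have
\[
|S_i|\le B|S_{i+1}|+\frac{16kB}\Delta|S_{i-1-R}|\qquad(i\ge1).
\]
Let $A=\max_i(2B)^i|S_i|$. The inequality gives $(2B)^i|S_i|\le3A/4$ for
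$i\ge1$, so $A=|V(G)|$. Consequently $h$ remains bounded and the process
stops.
\end{proof}

\subsection{Coloring the levels}\label{sub:coloring}

We color overlapping ranges of levels, in the manner of the shifting
technique of Baker~\cite{Baker}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\zeta=\eps/10$, $R=\lceil1/\zeta\rceil$ and $\chi=\chi(G)$. Fix a
proper coloring $\psi\colon V(G)\to[\chi]$, and let $L$ assign lists of size
$\ell=\lfloor(1+\eps)(k+\chi-1)b\rfloor$. Take $h$ and $\Delta$ from
Lemma~\ref{lem:levels}, so that $\log\Delta=O(\eps^{-1}k\log k)$. The edges
$uv$ with $|h(u)-h(v)|\le R$ form a spanning subgraph $H$ of maximum degree
at most $\Delta$. By the hypothesis on $b$, Lemma~\ref{lem:splitting} gives
an $R$-splitting of $L$ on $H$ with sublists of size at least
$\ell/((1+\zeta)R)$. We index these sublists $L_j(v)$ modulo $R$.

For $j\in\mathbb Z$, let $V_j=\{v:j<h(v)<j+R\}$. Then $G[V_j]$ is a
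subgraph of $H$. Each vertex lies in $R-1$ of these sets, whose indices are
distinct modulo $R$. Therefore
\begin{equation}\label{eq:windows}
\sum_{j:\,v\in V_j}|L_j(v)|\ge(1-2\zeta)\ell.
\end{equation}

We process the nonempty sets $V_j$ in decreasing order of $j$. Let
$a=\zeta b/R$. For $v\in V_j$, obtain $L_j'(v)$ from $L_j(v)$ by deleting
the colors already given to neighbors of $v$. Cut $L_j'(v)$ into as many
disjoint pieces of size $\lceil(1+\zeta)\chi a\rceil$ as possible. Form a
graph on the pieces, joining two when they belong to adjacent vertices,
and let each piece be its own list. This graph has maximum degree at most
$\Delta\ell/a$, whose logarithm is $O(\eps^{-1}k\log k)$. Since
$a=\Omega(\eps^2b)$, Lemma~\ref{lem:splitting} gives a $\chi$-splitting
with sublists of size at least $a$.

Offer $v$ the sublist numbered $\psi(v)$ from each of its pieces. The
vertex accepts offered colors until it has $b$ colors in total. Adjacent
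vertices are offered disjoint sets at this step, so the coloring remains
proper. The number of colors offered to $v$ is at least
\begin{equation}\label{eq:offer}
\frac{|L_j'(v)|}{(1+2\zeta)\chi}-a.
\end{equation}

It remains to count the deletions. Suppose that a color of $L_j(v)$ was
given to a neighbor $u$ when $V_{j'}$ was processed, where $j'>j$. If
$uv\in E(H)$, then $j'\equiv j\pmod R$, so $h(u)>j+R>h(v)$. If
$uv\notin E(H)$, then $h(u)>j>h(v)-R$ forces $h(u)>h(v)+R$. In both cases,
$h(u)\ge h(v)+2$. There are at most $k-1$ such neighbors, each with at most
$b$ colors. As the sublists of $v$ are disjoint, at most $(k-1)b$ colors
are deleted from them altogether.

By~\eqref{eq:windows} and~\eqref{eq:offer}, the number of distinct colors
offered to $v$ is at least
\[
\frac{(1-2\zeta)\ell-(k-1)b}{(1+2\zeta)\chi}-\zeta b\ge b,
\]
because $(1-2\zeta)\ell\ge(1+4\zeta)(k+\chi-1)b$. Every vertex thus
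receives $b$ colors, and $G$ is $(\ell,b)$-choosable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATV} N.~Alon, Zs.~Tuza and M.~Voigt, Choosability and fractional
chromatic numbers, \emph{Discrete Math.} 165/166 (1997), 31--38.
\bibitem{Baker} B.~S.~Baker, Approximation algorithms for NP-complete
problems on planar graphs, \emph{J. ACM} 41 (1994), 153--180.
\bibitem{BGS} M.~Bellare, O.~Goldreich and M.~Sudan, Free bits, PCPs, and
nonapproximability---towards tight results, \emph{SIAM J. Comput.} 27
(1998), 804--915.
\bibitem{DS} I.~Dinur and S.~Safra, On the hardness of approximating minimum
vertex cover, \emph{Ann. of Math.} 162 (2005), 439--485.
\bibitem{DHS} Z.~Dvo\v{r}\'ak, X.~Hu and J.-S.~Sereni, A $4$-choosable graph
that is not $(8:2)$-choosable, \emph{Adv. Comb.} (2019), Paper No.~5.
\bibitem{ERT} P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor, Choosability in
graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
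\bibitem{Friedgut} E.~Friedgut, On the measure of intersecting families,
uniqueness and stability, \emph{Combinatorica} 28 (2008), 503--528.
\bibitem{GX} Y.~Gu and R.~Xu, The strong fractional choice number can exceed
the choice number by an arbitrarily large amount, arXiv:2611.03236.
\bibitem{HL} X.~Hu and J.~Li, Counterexamples to relaxed multiplication in
list coloring, arXiv:2611.03151.
\bibitem{LM} S.~Lovett and R.~Meka, Constructive discrepancy minimization by
walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.
\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge
University Press, 2014.
\bibitem{Petrov} V.~V.~Petrov, \emph{Sums of Independent Random Variables},
Springer, 1975.
\bibitem{TV} Zs.~Tuza and M.~Voigt, Every $2$-choosable graph is
$(2m,m)$-choosable, \emph{J. Graph Theory} 22 (1996), 245--252.
\bibitem{XZ} R.~Xu and X.~Zhu, The strong fractional choice number and the
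strong fractional paint number of graphs, \emph{SIAM J. Discrete Math.} 36
(2022).
\bibitem{YY} J.~Yu and G.~Yu, A counterexample to the Alon--Krivelevich
conjecture and a new lower bound for choosability of bipartite graphs,
arXiv:2610.42094.
\bibitem{Zhang} X.~Zhang, The list packing number is polynomially bounded by
the choice number, arXiv:2612.45165.
\bibitem{Zhu} X.~Zhu, Multiple list colouring of planar graphs,
\emph{J. Combin. Theory Ser. B} 122 (2017), 794--799.
\end{thebibliography}

\end{document}
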